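\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\dv}{div}

\title[Monotonicity from Taylor's formula]{A short proof of the
Colding--Minicozzi monotonicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the monotonicity formula of \cite{CM} for the Green's
function of a manifold with nonnegative Ricci curvature. The formula is obtained
as Taylor's formula for a convex function of one variable that vanishes at the
origin. A single argument gives the exact identity at every level, critical or
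not, and for every admissible exponent, including the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CM}, Colding and Minicozzi found a family of monotone integrals over
the level sets of a Green's function, extending the case treated in \cite{C}.
We will see that their formula for the derivative follows from one application
of the Bochner formula and one application of Taylor's formula.

\subsection{The monotonicity formula}

Throughout, $M^n$ is complete and nonparabolic, with $n\geq 3$ and $\Ric\geq 0$,
and $G$ is its minimal positive Green's function with pole $x$.\footnote{As in
\cite{CM}, we use that $G\to 0$ at infinity under these hypotheses; see
\cite{V}, \cite{LY}. Thus $G:M\setminus\{x\}\to(0,\infty)$ is harmonic and
proper. No other property of $G$ will be needed.} Set
\begin{equation}
 u=G^{\frac{1}{2-n}}\, ,\qquad
 A_\beta(r)=r^{1-n}\int_{u=r}|\nabla u|^{1+\beta}\, ,\qquad
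 \tilde\beta=1+(\beta-1)(n-1)\, .
\end{equation}
Let $B$ be the trace-free Hessian of $u^2$ and let $Z=\{\nabla u=0\}$ be the
critical set. Away from $Z$, the level sets have unit normal
$\nn=\nabla u/|\nabla u|$ and second fundamental form
$\II(e_i,e_j)=\langle\nabla_{e_i}\nn,e_j\rangle$, with trace-free part $\II_0$.
A superscript $T$ denotes the tangential part of a vector. Integrands that are
undefined on $Z$ are taken to be zero there.

\begin{Thm}[\cite{CM}]\label{t:main}
For each $\beta\geq\frac{n-2}{n-1}$, the function $A_\beta$ is $C^1$ and, at
every $r>0$,
\begin{align}
 A_\beta'(r)&=-\beta\, r^{n-3}\int_{r\leq u}u^{4-2n}\,|\nabla u|^\beta
   \left(|\II_0|^2+\Ric(\nn,\nn)\right)\label{e:main}\\
 &\quad-\frac{\beta\, r^{n-3}}{4(n-1)}\int_{r\leq u}u^{2-2n}\,|\nabla u|^{\beta-2}
   \left(\tilde\beta\,|B(\nn)|^2+(n-2)\,|B(\nn)^T|^2\right) .\notag
\end{align}
In particular, $A_\beta$ is nonincreasing.
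\end{Thm}

In the variable $t=r^{2-n}$, the function $F(t)=(n-2)\,t\,A_\beta(r)$ will turn
out to be convex with $F(0)=0$, and \eqref{e:main} is the expansion
\begin{equation}\label{e:idea}
 0=F(0)=F(t)-t\,F'(t)+\int_0^t\tau\,F''(\tau)\,d\tau\, .
\end{equation}
Apart from textbook facts (the Bochner and coarea formulas, Sard's theorem and
the maximum principle), the proof uses only the Cheng--Yau estimate, \cite{CY}:
if $f$ is positive and harmonic on a ball $B_1(p)$ in a complete manifold with
$\Ric\geq0$, then
\begin{equation}\label{e:CY}
 |\nabla f|(p)\leq C_n\, f(p)\, .
\end{equation}

\subsection{Earlier proofs}

The proof in \cite{CM} goes through a chain of identities for $B$, valid away
from $Z$, to show that $r^{3-n}A_\beta'$ is monotone. Its limit at infinity is
then found by a contradiction argument and the sharp gradient estimate of
\cite{C}. The proofs for capacitary potentials in \cite{AM}, \cite{AFM} use a
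conformal change of metric and cut off the resulting vector fields near $Z$. The
conformal change is avoided in \cite{CeM} on $\RR^n$ and in \cite{BPP}, \cite{Wg}
for $p$-harmonic functions; see \cite{GV} for RCD spaces. The endpoint exponent
needs a separate argument in \cite{CeM}. In \cite{Wg}, where $Z$ is crossed with
a weighted Hessian estimate, the exact identity is obtained only above the
endpoint.

The proof below saves work in three places.
\begin{itemize}
\item The Bochner formula is applied to $G$ instead of $u^2$. There is no change
of metric, and $B$ is needed only to match notation at the end.
\item Near $Z$, both derivatives are put on the test function. No weighted
Hessian estimate is needed, and the endpoint is treated like any other exponent.
\item The contribution from infinity in \eqref{e:idea} is a value of $F$ and not
a derivative. Thus no limit of $A_\beta'$ has to be found, a crude gradient bound
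is enough, and no asymptotics at the pole are used.
\end{itemize}

The ingredients themselves have well-known sources. The identity in Lemma
\ref{l:bochner} is due to \cite{CM}, and we only shorten its derivation; for this
way of reading the Bochner formula on level sets, cf.\ \cite{St}. At the
endpoint, it expresses the subharmonicity of $|\nabla G|^{\frac{n-2}{n-1}}$,
which goes back to \cite{SW}, \cite{Y}. The convexity of $F$ is a case of
F.~Riesz's theorem on means of subharmonic functions, cf.\ \cite{Wt}, and is
equivalent to the second monotonicity of \cite{CM} and to the convexity in
\cite{AM}. Sorting critical points by order of vanishing, as we do in Proposition
\ref{p:weak}, is classical; see \cite{CF}, \cite{HHHN}. The resulting dimension
bound was also used in the first version of \cite{AM}. What we need of all this
is proved below.

\section{A subharmonic function}

In this section, we compute the Laplacian of
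\begin{equation}
 v=G\,|\nabla u|^\beta\, ,\qquad\text{where }\beta\geq\kappa\equiv\frac{n-2}{n-1}\, .
\end{equation}
The function $v$ is continuous on $M\setminus\{x\}$, vanishes on $Z$, and is
smooth and positive elsewhere. Away from $Z$, set $X=\nabla\log|\nabla u|$ and
\begin{equation}\label{e:q}
 q=\beta\, v\left(|\II_0|^2+\Ric(\nn,\nn)+(\beta-\kappa)\,|X|^2
   +\kappa\,|X^T|^2\right)\geq0\, .
\end{equation}
On $Z$, set $q=0$. Note that the chain rule gives
\begin{equation}\label{e:chain}
 |\nabla G|=(n-2)\,u^{1-n}\,|\nabla u|=(n-2)\,G^{1/\kappa}\,|\nabla u|\, .
\end{equation}

\subsection{The Bochner formula}

\begin{Lem}\label{l:bochner}
Away from $Z$, we have $\Delta v=q$.
\end{Lem}

\begin{proof}
Set $Y=\nabla\log|\nabla G|$ and $Y_\nn=\langle Y,\nn\rangle$. Differentiating
$\nabla G=-|\nabla G|\,\nn$ and splitting into tangential and normal parts gives
\begin{equation}
 -\frac{\Hess_G}{|\nabla G|}=\begin{pmatrix}\II&Y^T\\ Y^T&Y_\nn\end{pmatrix} .
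\end{equation}
This matrix has trace zero, so $|\II|^2=|\II_0|^2+\frac{1}{n-1}Y_\nn^2$. Dividing
the Bochner formula
$\frac12\Delta|\nabla G|^2=|\Hess_G|^2+\Ric(\nabla G,\nabla G)$ by
$|\nabla G|^2$ and using $\frac{n}{n-1}=2-\kappa$, we get
\[
 \dv Y+2\,|Y|^2=|\II_0|^2+(2-\kappa)\,Y_\nn^2+2\,|Y^T|^2+\Ric(\nn,\nn)\, ,
\]
that is,
\begin{equation}\label{e:Y}
 \dv Y+\kappa\,|Y|^2=|\II_0|^2+\Ric(\nn,\nn)+\kappa\,|Y^T|^2\, .
\end{equation}
The field $W=\nabla\log G$ is normal to the level sets and has $\dv W=-|W|^2$. By
\eqref{e:chain}, $Y=X+W/\kappa$, and so $Y^T=X^T$. Since
$\nabla\log v=W+\beta X$,
\begin{equation}
 \frac{\Delta v}{\beta\,v}=\dv X+2\,\langle X,W\rangle+\beta\,|X|^2
 =\dv Y+\kappa\,|Y|^2+(\beta-\kappa)\,|X|^2\, .
\end{equation}
Substituting \eqref{e:Y} gives the lemma.
\end{proof}

\subsection{The critical set}

The next proposition shows that $Z$ contributes nothing to the Laplacian. For
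$\epsilon>0$, fix a smooth convex nondecreasing function $\Phi_\epsilon$ on
$[0,\infty)$ that vanishes near $0$ and has
$s-\epsilon\leq\Phi_\epsilon(s)\leq s$. Then
\begin{equation}\label{e:veps}
 v_\epsilon=\Phi_\epsilon(v)
\end{equation}
is smooth on $M\setminus\{x\}$ and vanishes near $Z$.

\begin{Pro}\label{p:weak}
On $M\setminus\{x\}$, the function $q$ is locally integrable and $\Delta v=q$ in
the sense of distributions.
\end{Pro}

\begin{proof}
The $v_\epsilon$ are subharmonic by Lemma \ref{l:bochner} and converge uniformly
to $v$. Hence $\mu=\Delta v$ is a nonnegative Radon measure. It has density $q$
away from $Z$, so we must show that $\mu(Z)=0$. We may work in a coordinate
chart.

Let $K$ be a compact subset of a $d$-dimensional submanifold, and suppose that
all partial derivatives of $G$ of orders $1,\dots,k$ vanish on $K$. For $p\in K$
and small $\rho$, we then have $v\leq C\rho^{k\beta}$ on $B_{2\rho}(p)$, with $C$
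independent of $p$ and $\rho$. Take a cutoff $\eta\geq0$ supported in this ball,
with $\eta=1$ on $B_\rho(p)$ and $|\Delta\eta|\leq C\rho^{-2}$. Then
\begin{equation}
 \mu(B_\rho(p))\leq\int v\,\Delta\eta\leq C\,\rho^{\,n-2+k\beta}\, .
\end{equation}
Since $K$ is covered by $C\rho^{-d}$ such balls, letting $\rho\to0$ gives
\begin{equation}\label{e:null}
 \mu(K)=0\qquad\text{if }d<n-2+k\beta\, .
\end{equation}

Taking $d=n$ and $k>2/\beta$, we see that the closed set where all derivatives of
$G$ vanish is $\mu$-null. At any other $p\in Z$, let $m\geq2$ be the lowest
positive order of a nonzero derivative, and choose $f=\partial^\alpha G$ with
$|\alpha|=m-2$ whose matrix of second derivatives $(f_{ij}(p))$ is nonzero.
Applying $\partial^\alpha$ to $\Delta G=0$ gives $g^{ij}f_{ij}(p)=0$, so this
symmetric matrix has rank at least two. Thus, for some $i$ and $j$, the point $p$
lies in the $(n-2)$-dimensional submanifold
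\begin{equation}
 \Sigma_{\alpha,i,j}=\{f_i=f_j=0\, ,\ df_i\wedge df_j\neq0\}\, .
\end{equation}
There are countably many of these. Each meets $Z$ in a countable union of compact
sets, which are $\mu$-null by \eqref{e:null} with $d=n-2$ and $k=1$.
\end{proof}

\section{The monotonicity formula}

We now integrate $v$ over the level sets. Define
\begin{equation}\label{e:F}
 F(t)=\int_{G=t}v\,|\nabla G|=(n-2)\,t\,A_\beta(r)\, ,\qquad t=r^{2-n}\, ,
\end{equation}
where the second equality is \eqref{e:chain}. By the divergence theorem, the flux
$c=\int_{G=t}|\nabla G|$ is the same for all regular values $t$.

\begin{Lem}\label{l:F}
The function $F$ is continuous on $(0,\infty)$ and $F(t)\to0$ as $t\to0$.
\end{Lem}

\begin{proof}
Define $F_\epsilon$ by putting $v_\epsilon$ in place of $v$ in the integral. It
is continuous, since $G$ is proper and has no critical points on the support of
$v_\epsilon$. For $\delta<\epsilon$, we have
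$|F_\epsilon-F_\delta|\leq c\,\epsilon$ at regular values and hence, by Sard's
theorem, everywhere. Thus the $F_\epsilon$ converge uniformly. Since
$0\leq v_\epsilon\leq v$, the limit is $F$ by Fatou's lemma. This gives the first
claim.

For the second, the case $\beta=\kappa$ of Proposition \ref{p:weak} shows that
\begin{equation}\label{e:h}
 h=G\,|\nabla u|^\kappa=\left(\frac{|\nabla G|}{n-2}\right)^\kappa
\end{equation}
is subharmonic. Since $G\to0$ at infinity, so does $h$ by \eqref{e:CY}. The
maximum principle now gives $h\leq(\max_{G=1}h)\,G$ on $\{G\leq1\}$. Thus
$|\nabla u|$ is bounded on this set. It follows that $F(t)\leq C\,t$ for regular
$t\leq1$ and, by continuity, for all $t\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\phi\in C_c^\infty(0,\infty)$, then $\phi(G)$ has compact support in
$M\setminus\{x\}$ and its Laplacian is $\phi''(G)\,|\nabla G|^2$. The coarea
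formula and Proposition \ref{p:weak} give
\begin{equation}
 \int_0^\infty\phi''\,F\,dt=\int v\,\Delta(\phi(G))=\int q\,\phi(G)
 =\int_0^\infty\phi(t)\left(\int_{G=t}\frac{q}{|\nabla G|}\right)dt\, .
\end{equation}
So the distribution $F''$ is the nonnegative, locally integrable function
$\int_{G=t}q/|\nabla G|$. As $F$ is continuous, it is $C^1$ with $F'$ locally
absolutely continuous. For $0<s<t$, Taylor's formula reads
\begin{equation}
 F(s)-F(t)+(t-s)\,F'(t)=\int_s^t(\tau-s)\,F''(\tau)\,d\tau
 =\int_{s\leq G\leq t}(G-s)\,q\, .
\end{equation}
Let $s\to0$. By Lemma \ref{l:F} and monotone convergence,
\begin{equation}\label{e:taylor}
 t\,F'(t)-F(t)=\int_{G\leq t}G\,q\, .
\end{equation}

It remains to rewrite this in terms of $u$. By \eqref{e:F}, $A_\beta$ is $C^1$
and the left side of \eqref{e:taylor} is $t^2\,(F/t)'=-r^{3-n}A_\beta'(r)$. The
equation $\Delta u^{2-n}=0$ gives $\Delta u^2=2n\,|\nabla u|^2$, so
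\[
 B=2u\,\Hess_u+2\,du\otimes du-2\,|\nabla u|^2g\qquad\text{and}\qquad
 B(\nn)=2u\,\nabla|\nabla u|=2u\,|\nabla u|\,X\, .
\]
Since $\tilde\beta=(n-1)(\beta-\kappa)$, the last two terms in \eqref{e:q} are
\begin{equation}
 (\beta-\kappa)\,|X|^2+\kappa\,|X^T|^2
 =\frac{\tilde\beta\,|B(\nn)|^2+(n-2)\,|B(\nn)^T|^2}{4(n-1)\,u^2\,|\nabla u|^2}\, .
\end{equation}
Finally, $G\,v=u^{4-2n}|\nabla u|^\beta$ and $\{G\leq t\}=\{r\leq u\}$, so
\eqref{e:taylor} is \eqref{e:main}.
\end{proof}

\section{Examples}

We close with two examples that show what Proposition \ref{p:weak} and Lemma
\ref{l:F} rule out.

\begin{Exa}
The function $|y_1|$ on $\RR^n$ is nonnegative and harmonic away from its zero
set, but its Laplacian is a nonzero measure on that set. Thus Proposition
\ref{p:weak} is not a formal consequence of Lemma \ref{l:bochner}. Without the
size of $Z$, the argument would only give $\Delta v\geq q$.
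\end{Exa}

\begin{Exa}
Let $G=|y|^{2-n}-1$ on the open unit ball in $\RR^n$ and take $\beta=\kappa$. By
\eqref{e:h}, $v=G+1$, so $q=0$ and $F(t)=c\,(t+1)$. Here $F(0)\neq0$, and
$A_\beta(r)=\frac{c}{n-2}\,(1+r^{n-2})$ is strictly increasing. The ball is not
complete, and the one step of the proof that fails is the use of \eqref{e:CY}.
\end{Exa}

\end{document}
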